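\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremquote}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}

\begin{document}
\title[Four or more commuting matrices]{The dimension of the variety of four or more commuting matrices}
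\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety $\cN_{q,n}$ of $q$-tuples of commuting nilpotent $n\times n$ matrices in characteristic zero. Its dimension is known to be $(q+1)\lfloor n^2/4\rfloor$ when $q\ge 7$ and $n\ge 4$. We prove that this formula holds for large $n$ as soon as $q\ge 4$, which is the best possible range of $q$, and we determine the components of maximal dimension. For $q=4$ and arbitrary $n$, the formula is correct up to an error of at most two. We also obtain the dimension of the variety of all commuting $q$-tuples, for $q=4$ and large $n$, and for $q\ge5$ and every $n$.
\end{abstract}
\maketitle

\section{Introduction}

The variety $\cC_{q,n}$ of $q$-tuples of commuting $n\times n$ matrices, and its subvariety $\cN_{q,n}$ of nilpotent tuples, are well understood when $q=2$. Motzkin and Taussky \cite{MT} and Gerstenhaber \cite{Ge} showed that $\cC_{2,n}$ is irreducible of dimension $n^2+n$. By the work of Baranovsky \cite{Bar}, Basili \cite{Bas} and Premet \cite{P}, $\cN_{2,n}$ is irreducible of dimension $n^2-1$. For $q,n\ge4$ the variety $\cC_{q,n}$ is reducible (see \cite{Gu}), and its components have been classified by Jelisiejew and \v Sivic \cite{JS} for $n\le 7$. Levy, Ngo and \v Sivic \cite{LNS} proved that
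\begin{equation}\label{E:formula}
\dim\cN_{q,n}=(q+1)\lfloor n^2/4\rfloor
\end{equation}
for $q\ge7$ and $n\ge4$, in characteristic different from $2$ and $3$, and they computed $\dim\cC_{q,n}$ in the same range. The corresponding questions for symmetric pairs are studied in \cite{Pa}.

The subject of this article is the range $4\le q\le6$, which to our knowledge has remained open, and above all the case $q=4$. This is the first case in which \eqref{E:formula} can hold for large $n$. Indeed, the tuples whose first entry is a regular nilpotent form a family of dimension $(n-1)(n+q-1)$, and this exceeds the right side of \eqref{E:formula} when $q\le3$ and $n\ge3$. We work over an algebraically closed field $k$ of characteristic zero, and we write $V=k^n$ and $\nu(n)=\lfloor n^2/4\rfloor$. We now describe the results, in the order in which they are proved.

As in \cite{LNS}, we fix the first entry $x$ of a tuple and count the remaining entries inside its centralizer. On an irreducible component, $x$ may be assumed to have the largest Jordan type in the span of the tuple. In Section~\ref{S:cone}, we use the symplectic form on the conjugacy class of $x$ to bound the number of choices which this leaves for a second entry $y$ (Proposition~\ref{P:cone}).

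In Section~\ref{S:prelim}, we break a further entry $z$ into three pieces. The first is its action on $K=\ker x$ and on $C=V/(xV+K)$, the second is an endomorphism of $V/\ker x^2$, and the third is a map from $C$ to $K$. The numbers of choices for the first and third pieces both depend on $y$. The main observation is that their sum is bounded by the quadratic form of a bipartite graph, and so has a good bound independent of $y$ (Lemma~\ref{L:ladder}). The second pieces are controlled by a commuting variety with one matrix fewer. This gives a recursion in $q$, which we carry out in Section~\ref{S:recursion}. It yields

\begin{theoremquote}
For every $n$, we have $5\nu(n)\le\dim\cN_{4,n}\le n^2+\nu(n)+1\le5\nu(n)+2$.
\end{theoremquote}

The recursion also shows that on a component of maximal dimension, all but a bounded number of the Jordan blocks of $x$ have size two. Such components are examined in Section~\ref{S:more}. Let $\cS_w\subset\cN_{q,n}$ be the set of tuples $(x_1,\dots,x_q)$ for which some $w$-dimensional subspace $W$ satisfies $x_iV\subset W\subset\ker x_i$ for all $i$. Our main theorem is proved in Section~\ref{S:nilpotent}.

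\begin{theoremquote}
Formula \eqref{E:formula} holds for $q=4$ and $n\ge640$, and for $q\ge5$ and $n\ge6$. For $q\ge4$ and $n\ge640$, the components of $\cN_{q,n}$ of maximal dimension are $\cS_{\lfloor n/2\rfloor}$ and $\cS_{\lceil n/2\rceil}$.
\end{theoremquote}

Finally, in Section~\ref{S:all}, we allow arbitrary eigenvalues.

\begin{theoremquote}
The equality
\[
\dim\cC_{q,n}=\max\{\,n^2+(q-1)n,\ (q+1)\nu(n)+q\,\}
\]
holds for $q\ge5$ and all $n$, and for $q=4$ when $n\le10$ or $n\ge640$.
\end{theoremquote}

For $q=4$ and $11\le n\le639$, we prove only that the dimension exceeds this value by at most two. The case $q=4$ also gives the number of parameters of the conjugacy classes of commuting triples for large $n$ (Corollary~\ref{C:modality}).

\section{The centralizer of a nilpotent and the cone $X(x)$}\label{S:cone}

Let $x$ be a nilpotent endomorphism of a finite dimensional vector space. We denote its conjugacy class by $O(x)$ and its centralizer algebra by $Z(x)$. For $j\ge1$, let $c_j=c_j(x)$ be the number of Jordan blocks of size at least $j$, and let $m_j=c_j-c_{j+1}$ be the number of size exactly $j$. Recall that for two nilpotents $x$ and $x'$,
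\begin{equation}\label{E:hom}
\dim\{\phi\mid x\phi=\phi x'\}=\sum_jc_j(x)c_j(x').
\end{equation}
In particular $\dim Z(x)=\sum c_j^2$.

\begin{definition}
We set
\begin{align*}
X(x)&=\{y\in Z(x)\mid x+\epsilon y\in\overline{O(x)}\text{ for all }\epsilon\in k\},\\
b(x)&=c_1c_2+\sum_{j\ge1}c_jc_{j+2}.
\end{align*}
\end{definition}

The set $X(x)$ is a closed cone. Substituting $m_j=c_j-c_{j+1}$ gives
\begin{equation}\label{E:b}
b(x)=\sum c_j^2-\sum m_j^2-\sum m_jm_{j+1}.
\end{equation}

\begin{proposition}\label{P:cone}
We have $\dim X(x)\le b(x)$.
\end{proposition}

\begin{proof}
Let $\fg$ be the Lie algebra of all endomorphisms. Grade it by an $\mathfrak{sl}_2$-triple through $x$, so that $x\in\fg_2$. Then $Z(x)=\bigoplus_{i\ge0}Z_i$ and $Z(x)\cap[\fg,x]=Z_{\ge1}$. The Clebsch--Gordan rule gives
\[
\dim Z_0=\sum m_j^2,\qquad \dim Z_1=2\sum m_jm_{j+1}.
\]
The variety $\overline{O(x)}$ is smooth at $x$, with tangent space $[\fg,x]$. Hence $X(x)\subset Z_{\ge1}$. It follows that $x+X(x)$ lies in $\fg_{\ge1}$, and therefore in the nilradical $\mathfrak n$ of a Borel subalgebra.

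Let $\omega$ be the Kirillov--Kostant form on $O(x)$. The intersection $O(x)\cap\mathfrak n$ is isotropic, and every subvariety of an isotropic subvariety is isotropic \cite[Theorem~3.3.7 and Proposition~1.3.30]{CG}. Let $X'$ be a component of $X(x)$, let $y$ be a smooth point of $X'$, and put $T=T_yX'\subset Z_{\ge1}$. Since $X'$ is a cone, $T$ is also its tangent space at $\epsilon y$ for $\epsilon\ne0$. Thus $\omega_{x+\epsilon y}$ vanishes on $T$ for all $\epsilon\ne0$ such that $x+\epsilon y\in O(x)$, and this excludes only finitely many $\epsilon$. Specializing to $\epsilon=0$, we see that $\omega_x$ vanishes on $T$.

Now $\omega_x([a,x],[a',x])=\tr(x[a,a'])$. For degree reasons, $\omega_x(Z_i,Z_j)=0$ when $i,j\ge1$ and $i+j>2$. The form $\tr(x[a,a'])$ is nondegenerate on $\fg_{-1}$, and distinct $\mathfrak{sl}_2$-isotypic components of $\fg$ are orthogonal for it. Considering the isotypic component of the two dimensional representation, we find that $\omega_x$ is nondegenerate on $Z_1$. Hence
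\[
\dim T\le\dim Z_{\ge2}+\tfrac12\dim Z_1,
\]
and the right side is $b(x)$ by \eqref{E:b}.
\end{proof}

In Section~\ref{S:more} we shall also need two explicit conditions satisfied on $X(x)$.

\begin{lemma}\label{L:square}
Let $x\in\End(V)$ be nilpotent, $y\in X(x)$ and $v\in\ker x^2$. Then
\[
xyv\in x^2V\qquad\text{and}\qquad y^2v\in x^2V+xyV.
\]
\end{lemma}

\begin{proof}
The rank of $(x+\epsilon y)^2$ over $k((\epsilon))$ equals the rank of its reduction $x^2$. Its kernel in $V[[\epsilon]]$ therefore maps onto $\ker x^2$. Choose an element $v+\epsilon v_1+\epsilon^2v_2+\cdots$ of this kernel. The coefficients of $\epsilon$ and $\epsilon^2$ give $x^2v_1+2xyv=0$ and $x^2v_2+2xyv_1+y^2v=0$.
\end{proof}

\section{Preliminary results on an ideal of the centralizer}\label{S:prelim}

Let $x\in\End(V)$ be nilpotent. The spaces
\[
K=\ker x,\qquad C=V/(xV+K),\qquad \overline V=V/\ker x^2
\]
have dimensions $c_1$, $c_2$ and $\rk x^2$. An element $z\in Z(x)$ induces endomorphisms $z_K$ of $K$ and $z_C$ of $C$. We write $\bar x$ for the endomorphism of $\overline V$ induced by $x$, so that $c_j(\bar x)=c_{j+2}(x)$.

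\begin{definition}
Let $\fe=\{z\in Z(x)\mid z_K=0,\ z_C=0\}$.
\end{definition}

The next lemma says that elements of $\fe$ can be divided by $x$, provided that we pass to $\overline V$. We regard $x^2$ as an injective map from $\overline V$ to $V$, and write $\bar v$ for the class of $v\in V$.

\begin{lemma}\label{L:divide}
There is a linear map $\pi:\fe\to Z(\bar x)$ with the following properties.
\begin{enumerate}
\item The kernel of $\pi$ is $\Hom(C,K)\subset\End(V)$.
\item Two elements $z,w\in\fe$ commute if and only if $\pi(z)$ and $\pi(w)$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\fe$. Since $zV\subset xV+K$, we have $xzV\subset x^2V$. Since $zK=0$, the map $xz=zx$ vanishes on $\ker x^2$. So there is a unique endomorphism $\pi(z)$ of $\overline V$ such that
\[
x^2\pi(z)\bar v=xzv\qquad(v\in V),
\]
and it commutes with $\bar x$. It is zero exactly when $xz=zx=0$, that is, when $z$ has values in $K$ and vanishes on $xV+K$. Every map with these two properties belongs to $\fe$, which proves (1).

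For (2), write $wv=xv'+v''$ with $v''\in K$. Then $\pi(w)\bar v$ is the class of $v'$, and
\[
zwv=xzv'=x^2\pi(z)\pi(w)\bar v.
\]
The assertion follows because $x^2$ is injective on $\overline V$.
\end{proof}

The following inequality is an instance of the bipartite bound familiar from the theorems of Mantel and Motzkin--Straus.

\begin{lemma}\label{L:ladder}
Let $y$ and $y'$ be nilpotent endomorphisms of spaces of dimensions $N$ and $N'$. Then
\[
b(y)+b(y')+\dim\{\phi\mid y\phi=\phi y'\}\le\nu(N+N').
\]
\end{lemma}

\begin{proof}
Consider the infinite path with successive vertices $\dots,5,3,1,2,4,6,\dots$. Take two copies of it, and join corresponding vertices to form a ladder. Give the vertex $j$ the weight $c_j(y)$ in the first copy and $c_j(y')$ in the second. By \eqref{E:hom}, the left side of the inequality is the sum, over the edges of the ladder, of the product of the weights at the two ends. The ladder is bipartite, so this sum is at most the product of the total weights of the two colour classes. These totals are integers with sum $N+N'$.
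\end{proof}

For a linear space $L$ of endomorphisms, let $\cC_s(L)$ denote the variety of commuting $s$-tuples in $L$.

\begin{lemma}\label{L:coset}
For any endomorphisms $z_1,\dots,z_s$, the set of commuting tuples in $\prod(z_i+L)$ has dimension at most $\dim\cC_s(L)$.
\end{lemma}

\begin{proof}
This set is defined in $L^s$ by the equations $[z_i+w_i,z_j+w_j]=0$, whose quadratic parts are $[w_i,w_j]$. If it has dimension $d>0$, its projective closure meets the hyperplane at infinity in dimension $d-1$. That intersection is contained in the projectivization of $\cC_s(L)$.
\end{proof}

\section{A recursive bound for the components of $\cN_{q,n}$}\label{S:recursion}

Let $q\ge3$, and let $\cW$ be an irreducible component of $\cN_{q,n}$. It is stable under the connected group $\GL(V)\times\GL_q$, where the second factor acts by linear combinations of the entries. There are finitely many nilpotent classes, so the image of the first projection has closure $\overline{O(x)}$ for some $x$. Put
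\[
F=\{(x_2,\dots,x_q)\mid(x,x_2,\dots,x_q)\in\cW\}.
\]
Then
\begin{equation}\label{E:fibre}
\dim\cW=n^2-\dim Z(x)+\dim F.
\end{equation}
By $\GL_q$-stability, every linear combination of the entries of a point of $F$ lies in $X(x)$. We keep this notation through Section~\ref{S:nilpotent}. The numbers $c_j$ and $m_j$ refer to $x$, and we abbreviate
\[
m=m_1,\qquad t=\rk x^2=n-c_1-c_2,\qquad p_s=\dim\cC_s(Z(\bar x))-\dim Z(\bar x).
\]

\begin{proposition}\label{P:recursion}
We have
\[
\dim\cW-n^2\le b(x)-c_1^2-c_2^2+(q-2)\,\nu(n-t)+p_{q-2}.
\]
\end{proposition}

\begin{proof}
Let $F'$ be a component of $F$ of maximal dimension. It is stable under $\GL_{q-1}$. Put $s=q-2$, and write its points as $(y,z_1,\dots,z_s)$. The image of the projection to $y$ is irreducible and lies in $X(x)$, so it has dimension at most $b(x)$. Fix a general point $y$ of this image, and let $F'_y$ be the fibre over it. Then
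\[
\dim F\le b(x)+\dim F'_y.
\]

Since $y$ is general, every $y'$ in the image satisfies $y'_K\in\overline{O(y_K)}$ and $y'_C\in\overline{O(y_C)}$. If $(z_1,\dots,z_s)\in F'_y$, this applies to $y'=y+\epsilon z_i$, by $\GL_{q-1}$-stability. Thus $z_i\mapsto((z_i)_K,(z_i)_C)$ defines a morphism
\begin{equation}\label{E:actions}
F'_y\longrightarrow\bigl(X(y_K)\times X(y_C)\bigr)^s.
\end{equation}
By Proposition~\ref{P:cone}, the target has dimension at most $s\,(b(y_K)+b(y_C))$.

Let $L=\fe\cap Z(y)$. Each fibre of \eqref{E:actions} consists of commuting tuples in a product of cosets of $L$. By Lemma~\ref{L:coset}, its dimension is at most $\dim\cC_s(L)$. By Lemma~\ref{L:divide}, $\pi$ maps $\cC_s(L)$ to $\cC_s(Z(\bar x))$, and the kernel of $\pi|_L$ is
\[
H=\{\phi\in\Hom(C,K)\mid y_K\phi=\phi y_C\}.
\]
Hence
\[
\dim F'_y\le s\,\bigl(b(y_K)+b(y_C)+\dim H\bigr)+\dim\cC_s(Z(\bar x)).
\]
The expression in parentheses is at most $\nu(c_1+c_2)$ by Lemma~\ref{L:ladder}. Since $\dim Z(x)=c_1^2+c_2^2+\dim Z(\bar x)$, the proposition follows from \eqref{E:fibre}.
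\end{proof}

To evaluate this bound, put $A=(n-t)/2$, so that $c_1=A+m/2$ and $c_2=A-m/2$. We have
\[
\sum_jc_jc_{j+2}\le c_1c_3+c_2(t-c_3)=c_2t+mc_3,
\]
and therefore
\begin{equation}\label{E:arith}
b(x)-c_1^2-c_2^2\le-A^2+At-\tfrac34m^2+m\bigl(c_3-\tfrac t2\bigr).
\end{equation}
We shall write $d_q(n)=\dim\cN_{q,n}-n^2$.

\begin{lemma}\label{L:eigen}
Let $0\le s\le q$. The variety of commuting $q$-tuples in $\End(V)$ whose first $q-s$ entries are nilpotent has dimension at most
\[
n^2+\max\sum_i\bigl(d_q(n_i)+s\bigr),
\]
the maximum being taken over the partitions $n=\sum n_i$.
\end{lemma}

\begin{proof}
Decompose $V$ into joint generalized eigenspaces, of dimensions $n_i$. The decomposition depends on $n^2-\sum n_i^2$ parameters. On each summand, the tuple is given by $s$ eigenvalues and a point of $\cN_{q,n_i}$.
\end{proof}

\begin{lemma}\label{L:triples}
Let $g(t)=t+\frac18\max\{t-4,0\}^2$. Then $p_2\le g(t)\le t^2/8+2$.
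\end{lemma}

\begin{proof}
We first claim that $d_3(n)\le n^2/8$ for every $n$. Apply Proposition~\ref{P:recursion} and \eqref{E:arith} to a component of $\cN_{3,n}$. As $p_1=0$ and $c_3\le A-m/2$, its dimension minus $n^2$ is at most
\[
At+\frac{m(2A-t)}2-\frac{m^2}2\le At+\frac{(2A-t)^2}8=\frac{n^2}8.
\]
This proves the claim. In particular $d_3(2)\le0$ and $d_3(3)\le1$, and clearly $d_3(1)=-1$. Hence $d_3(j)+2\le g(j)$ for all $j\ge1$.

The commuting triples in $\End(\overline V)$ with first entry in $O(\bar x)$ form a variety of dimension $t^2+p_2$. The function $g$ is convex with $g(0)=0$, so it is superadditive. Lemma~\ref{L:eigen} now gives $p_2\le g(t)$. The last inequality holds because $t^2/8+2=t+(t-4)^2/8$.
\end{proof}

\begin{proposition}\label{P:bound}
Let $q\ge4$, and put
\[
\delta=\sum_{i=1}^t\Bigl\lfloor\frac{m_1+2m_2+i}2\Bigr\rfloor.
\]
Then
\begin{equation}\label{E:fine}
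\dim\cW\le\tfrac54n^2+g(t)-\tfrac14t^2+\tfrac12mt-\tfrac34m^2+(q-4)(\nu(n)-\delta).
\end{equation}
In particular,
\begin{equation}\label{E:coarse}
\dim\cW\le n^2+\nu(n)+1+(q-4)(\nu(n)-\delta).
\end{equation}
\end{proposition}

\begin{proof}
We have $\dim Z(\bar x)=\sum_{j\ge3}c_j^2\le c_3t$, so Lemma~\ref{L:triples} gives
\[
p_{q-2}\le g(t)+(q-4)c_3t.
\]
From $\nu(j)-\nu(j-1)=\lfloor j/2\rfloor$ and $n-t=m_1+2m_2+2c_3$, we get
\[
\nu(n-t)+c_3t=\nu(n)-\delta.
\]
Substitute these relations and \eqref{E:arith} in Proposition~\ref{P:recursion}. Since $2\nu(n-t)\le2A^2$, $c_3\le t$ and $A^2+At=(n^2-t^2)/4$, we obtain \eqref{E:fine}.

Next, $\frac12mt-\frac34m^2\le t^2/12$. Also $g(t)-t^2/6\le3/2$, because the left side equals $t-t^2/6$ for $t\le4$ and $2-t^2/24$ for $t\ge4$. The integer part of $n^2/4+3/2$ is $\nu(n)+1$, and \eqref{E:coarse} follows.
\end{proof}

\section{More on commuting quadruples}\label{S:more}

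For $q=4$ and bounded $m$ and $t$, the estimate \eqref{E:fine} is $\frac54n^2+O(1)$, whether or not $x^2=0$. We now show that in this situation the condition $x^2\ne0$ costs a number of parameters which is linear in $n$. The first lemma is a form of Cartan's bound for the prolongation of a tableau.

\begin{lemma}\label{L:cartan}
Let $E$ be a vector space of dimension $a$. Let $v_i^s\in E$, for $1\le i\le c$ and $1\le s\le3$, span a subspace of dimension $\sigma$. Then the linear system
\[
Y^sv_i^r=Y^rv_i^s\qquad(1\le i\le c,\ 1\le r,s\le3)
\]
in the unknowns $Y^1,Y^2,Y^3\in\End(E)$ has rank at least $\sigma a$.
\end{lemma}

\begin{proof}
Let $E^s$ be the span of $v_1^s,\dots,v_c^s$, numbered so that $\dim E^1\ge\dim E^3$. In a solution, $Y^1$ determines $Y^2$ on $E^1$, and then $Y^1$ and $Y^2$ determine $Y^3$ on $E^1+E^2$. The rank is therefore at least
\[
a\bigl(\dim E^1+\dim(E^1+E^2)\bigr)\ge a\bigl(\dim E^3+\dim(E^1+E^2)\bigr)\ge a\sigma.\qedhere
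\]
\end{proof}

\begin{proposition}\label{P:linear}
Let $q=4$ and $a=m_2$. Then
\[
\dim\cW\le\tfrac54n^2-ta+33t^2+13mt+\tfrac94m^2.
\]
\end{proposition}

\begin{proof}
Put $c=c_3$, so that $n=2a+m+2c+t$. Decompose the $k[x]$-module $V$ as $V_2\oplus T$, where
\[
V_2=E\oplus xE,\qquad T=T_1\oplus\bigoplus_{i=1}^ck[x]f_i.
\]
Here $V_2$ is the sum of the blocks of size two and $\dim E=a$. The space $T_1$ is the sum of the $m$ blocks of size one, and $f_i$ generates a block of size $\ell_i\ge3$. Let $\pr:V\to V_2$ be the projection. For $Y\in\End(E)$, let $xY$ denote the element of $Z(x)$ which sends $e\in E$ to $xYe$ and vanishes on $xE\oplus T$. With $\zeta=\dim Z(x|_T)$, we have
\begin{equation}\label{E:zeta}
\dim Z(x)=2a^2+2(m+2c)a+\zeta,\qquad\zeta\le(m+t)^2+2t^2.
\end{equation}

Let $y\in X(x)$. The first inclusion of Lemma~\ref{L:square} shows that $\pr(yE)\subset xE$. Since $y$ is $k[x]$-linear, it is determined by its component in $Z(x|_T)$ and by formulas
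\begin{align*}
ye&=xYe+\beta e+\sum_i\bigl(u_i(e)x^{\ell_i-2}+\tilde u_i(e)x^{\ell_i-1}\bigr)f_i&&(e\in E),\\
\pr(yf)&=x\alpha f&&(f\in T_1),\\
\pr(yf_i)&=v_i+x\tilde v_i.
\end{align*}
In these, $Y\in\End(E)$, $\beta\in\Hom(E,T_1)$, $\alpha\in\Hom(T_1,E)$, $u_i,\tilde u_i\in E^*$ and $v_i,\tilde v_i\in E$.

Write a point of $F$ as $(y_1,y_2,y_3)$, and mark the data of $y_s$ with a superscript $s$. Let $E_0\subset E$ be the span of all the $v_i^s$, let $U\subset E^*$ be the span of all the $u_i^s$, and let $B=\sum_s\beta^sE\subset T_1$. It suffices to bound the dimension of each stratum of $F$ on which
\[
\sigma=\dim E_0,\qquad\tau=\dim U,\qquad j=\dim B
\]
are constant. Note that $\sigma,\tau\le3c$.

We claim that $\alpha^sB\subset E_0$ for all $s$. Let $y$ be a linear combination of the $y_s$. Then $y\in X(x)$ and $\pr(yV)\subset E_0+xE$. The second inclusion of Lemma~\ref{L:square} gives $\pr(y^2E)\subset xE_0$. As the $y_s$ commute, polarization gives $\pr(y_sy_rE)\subset xE_0$ for all $r$ and $s$. On the other hand,
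\[
\pr(y_sy_re)=x\alpha^s\beta^re+\sum_{\ell_i=3}u_i^r(e)\,xv_i^s.
\]
Hence $\alpha^s\beta^re\in E_0$, as claimed.

We count first all the data other than the $Y^s$.
\begin{enumerate}
\item The components in $Z(x|_T)$ contribute at most $3\zeta$ parameters.
\item The $\tilde u_i^s$ and $\tilde v_i^s$ contribute at most $6ca$.
\item The $v_i^s$ form an $a\times3c$ matrix of rank $\sigma$, so they contribute at most $\sigma(a+3c-\sigma)$. Likewise, the $u_i^s$ contribute at most $\tau(a+3c-\tau)$.
\item The subspace $B$ and the maps $\beta^s$ contribute at most $j(m-j)+3ja$.
\item By the claim, the maps $\alpha^s$ contribute at most $3(m-j)a+3j\sigma$.
\end{enumerate}

Now fix these data. Two points of $F$ which share them differ by a triple $(xY^1,xY^2,xY^3)$. All products of the entries of such a triple vanish, so $[y_s,xY^r]+[xY^s,y_r]=0$. Evaluate this equation on $f_i$, and then evaluate it on $E$ and take the component in $k[x]f_i$. The results are
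\[
Y^sv_i^r=Y^rv_i^s\qquad\text{and}\qquad u_i^sY^r=u_i^rY^s.
\]
By Lemma~\ref{L:cartan} and its transpose, these two systems have ranks at least $\sigma a$ and $\tau a$. Their linear forms lie in $(E^*\otimes E_0)^3$ and $(U\otimes E)^3$ respectively, and these spaces meet in dimension $3\sigma\tau$. So the $Y^s$ contribute at most $3a^2-(\sigma+\tau)a+3\sigma\tau$ parameters.

Adding up, the stratum has dimension at most
\[
3a^2+3(m+2c)a+3\zeta+R,
\]
where
\[
R=3c(\sigma+\tau)+\sigma\tau-(\sigma-\tau)^2+j(m-j)+3j\sigma\le27c^2+\tfrac14m^2+9mc.
\]
Using \eqref{E:fibre}, \eqref{E:zeta} and $c\le t$, we conclude that
\[
\dim\cW-n^2\le a^2+(m+2c)a+33t^2+13mt+\tfrac94m^2.
\]
Since $n^2/4\ge a^2+(m+2c+t)a$, the proposition follows.
\end{proof}

\section{The largest components of $\cN_{q,n}$}\label{S:nilpotent}

The set $\cS_w$ of the introduction is the image, under a proper map, of the vector bundle with fibre $\Hom(V/W,W)^q$ over the Grassmannian of $w$-dimensional subspaces $W$. It is therefore closed and irreducible, of dimension at most $(q+1)w(n-w)$. If $w\le q(n-w)$, then $W=\sum x_iV$ at a general point of the bundle, and this dimension is attained. Thus, for $q\ge2$ and $n\ge2$, both $\cS_{\lfloor n/2\rfloor}$ and $\cS_{\lceil n/2\rceil}$ have dimension $(q+1)\nu(n)$, and they are distinct when $n$ is odd. All the other $\cS_w$ have smaller dimension.

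\begin{theorem}\label{T:main}
\begin{enumerate}
\item For every $n$, we have $5\nu(n)\le\dim\cN_{4,n}\le n^2+\nu(n)+1$.
\item Let $q\ge5$. Then $\dim\cN_{q,n}=(q+1)\nu(n)$, provided that $n\ne3$ and $(q,n)\ne(5,5)$. Moreover, $\dim\cN_{q,3}\le2q+4$ and $\dim\cN_{5,5}\le37$.
\item Let $q\ge4$ and $n\ge640$. Then $\dim\cN_{q,n}=(q+1)\nu(n)$, and the components of this dimension are $\cS_{\lfloor n/2\rfloor}$ and $\cS_{\lceil n/2\rceil}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds have just been shown, and the upper bound in (1) is \eqref{E:coarse}.

Let $\cW$ be a component. If $t=0$, every linear combination of the entries of a point of $\cW$ has square zero. All products $x_ix_j$ then vanish, so $W=\sum x_iV$ is killed by every $x_i$. Hence $\cW$ is one of the $\cS_w$. From now on we assume $t\ge1$. Let $\varepsilon\in\{0,1\}$ be the parity of $n$. Since $n^2=4\nu(n)+\varepsilon$, inequality \eqref{E:coarse} reads
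\begin{equation}\label{E:excess}
\dim\cW\le(q+1)\nu(n)+1+\varepsilon-(q-4)\delta.
\end{equation}
Put $\rho=m_1+2m_2$, so that $n=\rho+2c_3+t$.

We prove (2). If $\delta\ge2$, then \eqref{E:excess} suffices. By the definition of $\delta$, the only other cases are
\[
(t,\rho)=(1,1),\ (2,0),\ (1,0),\ (1,2).
\]
In the first two, $n$ is even and $\delta=1$, so \eqref{E:excess} again suffices. In the third, $n=3$ and $\delta=0$, and \eqref{E:excess} gives $2q+4$. In the fourth, $n=5$ and $\delta=1$. Then \eqref{E:excess} suffices for $q\ge6$, and it gives $37$ for $q=5$.

For (3), we must show that $\dim\cW<(q+1)\nu(n)$. If $\delta\le2$, then $t\le3$ and $\rho\le4$, so that $n\le\rho+3t\le13$. Hence $\delta\ge3$, and \eqref{E:excess} settles the case $q\ge5$.

Let $q=4$, and suppose that $\dim\cW\ge5\nu(n)$. Then $\dim\cW\ge\frac54(n^2-1)$. By \eqref{E:fine} and $g(t)\le t^2/8+2$,
\[
\tfrac18t^2-\tfrac12mt+\tfrac34m^2\le\tfrac{13}4.
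\]
The left side equals both $\frac18(t-2m)^2+\frac14m^2$ and $\frac34(m-\frac t3)^2+\frac1{24}t^2$. Therefore $m\le3$ and $t\le8$. Proposition~\ref{P:linear} now gives
\[
m_2\le33t+13m+\frac{9m^2+5}{4t}\le33t+39+\frac{43}{2t}<306.
\]
So $n\le2m_2+m+3t\le637$, a contradiction.
\end{proof}

\begin{remark}
The upper bound in (1) is attained for $n=3,4,5$, by the tuples whose first entry is regular. We have not tried to optimize the constant $640$.
\end{remark}

\section{Commuting matrices with arbitrary eigenvalues}\label{S:all}

\begin{theorem}\label{T:all}
Let $D_q(n)=\max\{n^2+(q-1)n,\ (q+1)\nu(n)+q\}$. Then $\dim\cC_{q,n}=D_q(n)$ if $q\ge5$, or if $q=4$ and either $n\le10$ or $n\ge640$. For every $n$,
\[
D_4(n)\le\dim\cC_{4,n}\le D_4(n)+2.
\]
\end{theorem}

\begin{proof}
The simultaneously diagonalizable tuples form a family of dimension $n^2+(q-1)n$. Adding scalar matrices to the points of $\cS_{\lfloor n/2\rfloor}$ gives a family of dimension $(q+1)\nu(n)+q$. This proves the lower bound.

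For the upper bound, suppose that $h$ is a superadditive function such that
\begin{equation}\label{E:h}
d_q(n)+q\le(q-1)n+h(n)\qquad\text{for all }n\ge1.
\end{equation}
Lemma~\ref{L:eigen} then gives $\dim\cC_{q,n}\le n^2+(q-1)n+h(n)$. In checking superadditivity, we shall use $\nu(i+j)\ge\nu(i)+\nu(j)+ij/2$.

Let $q\ge5$. Put
\[
h_0(n)=(q+1)\nu(n)-n^2+q-(q-1)n,\qquad h=\max\{h_0,0\}.
\]
Theorem~\ref{T:main}(2) gives \eqref{E:h}, including in its two exceptional cases. Suppose that $h_0(i)>0$. The values of $h_0$ at $1,2,3$ are $0,-1,-4$, so $i\ge4$. From $(q-3)i^2/4>(q-1)i-q$ we get
\[
\frac{(q-3)i}2>2(q-1)-\frac{2q}i\ge q.
\]
Hence, for every $j\ge1$,
\[
h_0(i+j)-h_0(i)-h_0(j)\ge\frac{(q-3)ij}2-q\ge0.
\]
Applying this repeatedly with $j=1$ shows also that $h_0(i+j)\ge h_0(i)$. Thus $h$ is superadditive, and the theorem holds for $q\ge5$.

Let $q=4$. Put $h(n)=0$ for $n\le10$, and $h(n)=\nu(n)+5-3n$ for $n\ge11$. Then \eqref{E:h} follows from $d_4(1)=-1$ and Theorem~\ref{T:main}(1), since $\nu(n)+5\le3n$ for $2\le n\le10$. For $i\ge11$ and $j\ge1$,
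\[
h(i+j)-h(i)\ge\nu(j)+\frac{ij}2-3j\ge h(j).
\]
So $h$ is superadditive. This proves the assertion for $n\le10$, and the bound $D_4(n)+2$ for all $n$.

Finally, let $q=4$ and $n\ge640$. Consider a partition of $n$ with at least two parts, and divide the parts into two groups, with sums $i$ and $n-i$. Since $3i+h(i)\le i^2/4+9$, its contribution to the maximum in Lemma~\ref{L:eigen} is at most
\[
\frac{i^2+(n-i)^2}4+18\le\frac{n^2}4-\frac{n-1}2+18.
\]
This is smaller than $5\nu(n)-n^2+4$. By Theorem~\ref{T:main}(3), the latter number is the contribution of the partition with one part.
\end{proof}

Recall that the \emph{modality}, or number of parameters, of an algebraic group action is the maximum of $\dim Y_d-d$, where $Y_d$ runs over the nonempty unions of all orbits of a given dimension $d$.

\begin{corollary}\label{C:modality}
For $q\ge3$ and $n\ge640$, the action of $\GL_n$ on $\cC_{q,n}$ by simultaneous conjugation has modality $(q+2)\nu(n)-n^2+q+1$. In particular, for even $n\ge640$, the conjugacy classes of commuting triples of $n\times n$ matrices depend on $n^2/4+4$ parameters.
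\end{corollary}

\begin{proof}
The fibre of the projection $\cC_{q+1,n}\to\cC_{q,n}$ over a point of $Y_d$ is the centralizer of that tuple, a vector space of dimension $n^2-d$. The modality is therefore $\dim\cC_{q+1,n}-n^2$, and Theorem~\ref{T:all} applies.
\end{proof}

\begin{thebibliography}{LNS22}

\bibitem[Bar01]{Bar}
V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001), 3--8.

\bibitem[Bas03]{Bas}
R. Basili, \emph{On the irreducibility of commuting varieties of nilpotent matrices}, J. Algebra \textbf{268} (2003), 58--80.

\bibitem[CG97]{CG}
N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[Ger61]{Ge}
M. Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem[Gur92]{Gu}
R. M. Guralnick, \emph{A note on commuting pairs of matrices}, Linear and Multilinear Algebra \textbf{31} (1992), 71--75.

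\bibitem[J\v S22]{JS}
J. Jelisiejew and K. \v Sivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J. Reine Angew. Math. \textbf{788} (2022), 129--187.

\bibitem[LN\v S22]{LNS}
P. Levy, N. V. Ngo and K. \v Sivic, \emph{Commuting varieties and cohomological complexity theory}, J. London Math. Soc. (2) \textbf{106} (2022).

\bibitem[MT55]{MT}
T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[Pat26]{Pa}
S. Pattanayak, \emph{Dimensions and maximal-dimensional components of higher commuting varieties of symmetric pairs}, arXiv:2610.17737 (2026).

\bibitem[Pre03]{P}
A. Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. \textbf{154} (2003), 653--683.

\end{thebibliography}

\end{document}
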